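\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{Limit linear series and a square number of fat points in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Evain proved that, in characteristic zero, a general union of $k^2$ fat points of the same multiplicity in the plane has the expected Hilbert function.

We remove the hypothesis on the characteristic. We also allow the multiplicities to differ by one, and a fixed subscheme of a line to be added. The proof uses an exact limit for linear systems graded by the powers of one coordinate. For thirteen points of the same multiplicity we show, again in any characteristic, that the conditions are independent whenever they do not outnumber the forms.

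\section{Introduction}
Let $K$ be an algebraically closed field and let $Z\subset\PP^2_K$ be a general union of $r$ fat points, of positive multiplicities $m_1,\dots,m_r$. Its degree is $\sum m_i(m_i+1)/2$. When the multiplicities are equal and $r\ge 10$, the Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts the Hilbert function
\[
H_Z(d)=\min\left(\binom{d+2}{2},\ \deg Z\right).
\]
For $r=k^2\geq 16$ points of multiplicity $m$, Nagata \cite{N} obtained this formula in degrees $d\le km$. After partial results in \cite{E1,BZ,HR}, Evain \cite{E2} proved it in all degrees, in characteristic zero. Other proofs are due to Ciliberto--Miranda \cite{CM} and Ro\'e \cite{R}. More recently, Nagata's conjecture was proved for all $r\ge10$ by OpenAI \cite{O}, and it is now known in every characteristic \cite{I,M}. It gives $H_Z(d)$ for $d\le m\sqrt r$, which for a square is again Nagata's range. To our knowledge, the full statement for squares was not known in positive characteristic.

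The characteristic enters the proof in \cite{E2} when a space of binary forms is specialized, by linear changes of coordinates, to the span of consecutive monomials. This step fails in characteristic $p$, where $\langle x^p,y^p\rangle$ is fixed by all such changes. Reduction modulo $p$ gives the result only outside a finite set of primes depending on $k$ and $m$.

Call multiplicities \emph{almost equal} if any two of them differ by at most one. Our main result, theorem \ref{main}, says that in any characteristic a general union $Z$ of $k^2$ fat points of almost equal multiplicities satisfies
\[
h^0(\cI_{Z\cup L}(d))=\max\left(0,\ \binom{d+2}{2}-\deg Z-\deg L\right)
\]
for any fixed subscheme $L$ of a line with $\deg L\le d+1$. There is no restriction on $k$, on $d$, or on the size of the multiplicities.

As in \cite{E2}, we pass from $k^2$ to $(k-1)^2$ points by letting $k$ points give up their slices in decreasing order and $k-1$ points in increasing order. This leaves a residual scheme on a line, which Evain eliminates by the step recalled above. We keep this scheme through the induction. The new ingredient is lemma \ref{strip}, which removes $2k-1$ points with a collinear scheme present both before and after the step, and loses no condition.

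We do not obtain the conjecture for an arbitrary number of points. As a first non-square case, theorem \ref{thirteen} computes the Hilbert function of thirteen points in any characteristic, up to a possible error of one in degrees divisible by three.

\section{Statement of the limit theorem}
Fix $d\ge0$ and put $P=\bigoplus_{j=0}^d K[x]\,y^j$. We call the indices $j$ \emph{rows}. Choose rational \emph{weights} $\pi_0,\dots,\pi_d$. For a rational \emph{speed} $v$, the \emph{cost} of row $j$ is $\pi_j+vj$.

\begin{defi}
The speed $v$ is admissible for the multiplicity $m$ if, for each $1\le l\le m$, there is a set $J_l$ of $l$ consecutive rows, each strictly cheaper than every row outside $J_l$. The slice in row $j$ is then $s_j=\#\{l\le m: j\in J_l\}$.
\end{defi}

Thus the cheapest row receives $m$, the next one $m-1$, and so on down to $0$. Multiplying weights and speeds by a common denominator changes nothing, so we may take them to be integers.

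Let $v_i$ be admissible for $m_i$, with slices $s_{ij}$, for $1\le i\le r$. Let $x_1,\dots,x_r\in K$ be distinct. For $t\neq0$, let $Z(t)$ be the union of the fat points of multiplicity $m_i$ at $(x_i,t^{v_i})$, and let $\rho_t$ be the linear automorphism $\sum f_jy^j\mapsto\sum t^{\pi_j}f_jy^j$ of $P$.

\begin{thm}\label{limit}
In any characteristic,
\[
\lim_{t\to0}\ \{f\in P:\rho_tf\text{ vanishes on }Z(t)\}
=\bigoplus_{j=0}^d\ \prod_{i=1}^r(x-x_i)^{s_{ij}}K[x]\,y^j .
\]
\end{thm}

All these spaces contain $\prod(x-x_i)^{m_i}P$, and the limit is taken in a Grassmannian of the quotient.

Write $K[x]_{<n}$ for the polynomials of degree less than $n$. A \emph{graded system of profile} $(n_0,\dots,n_d)$ is a space $\cL=\bigoplus_j\lambda_jK[x]_{<n_j}\,y^j$, where the $\lambda_j\in K[x]$ are nonzero.

\begin{coro}\label{rank}
A general union of fat points of multiplicities $m_1,\dots,m_r$ imposes at least $\sum_j\min(n_j,\sum_is_{ij})$ independent conditions on $\cL$.
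\end{coro}

Theorem \ref{limit} is a graded variant of the differential Horace method \cite{AH,E2}. The speeds come from \cite{E2}. Selecting a dominant term of the interpolation determinant is also the idea of the methods of Dumnicki \cite{Du} and Draisma \cite{Dr}.

\section{Proof of theorem \ref{limit}}
The idea is that a fat point amounts to several Hermite problems in the single variable $y$. Each can be solved for the coefficients of the cheapest rows, and the other coefficients disappear in the limit. The characteristic plays no role because those rows are consecutive.

Consider the $i$-th point and put $w_j=\pi_j+v_ij$. Expand $f_j=\sum_a f_{j,a}(x-x_i)^a$. Then $\rho_tf$ vanishes on the fat point if and only if, for each $0\le a<m_i$, the polynomial $\sum_jt^{w_j}f_{j,a}\,y^j$ is divisible by $(y-1)^l$, where $l=m_i-a$.

Since $y$ is a unit in $K[y]/(y-1)^l$, the powers $y^j$ with $j\in J_l$ form a basis of this algebra. The divisibility is therefore equivalent to $l$ equations
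\begin{equation}\label{eqs}
f_{j,a}+\sum_{j'\notin J_l}c_{jj'}\,t^{w_{j'}-w_j}f_{j',a}=0,\qquad j\in J_l,
\end{equation}
with $c_{jj'}\in K$. All the exponents of $t$ are positive. At $t=0$ the equations say that $f_{j,a}=0$ for $j\in J_{m_i-a}$, that is, for $a<s_{ij}$. Taken over all $i$, these equations are independent on $P$, so they define the limit. \qed

\medskip
For the corollary, choose the $x_i$ outside the zeros of the $\lambda_j$. Since $\rho_t\cL=\cL$, the number of conditions imposed by $Z(t)$ on $\cL$ is the rank of the equations \eqref{eqs} on $\cL$. At $t=0$ this rank is $\sum_j\min(n_j,\sum_is_{ij})$, and semicontinuity applies. \qed

\section{The Hilbert function of a square number of fat points}

\begin{thm}\label{main}
Let $K$ be algebraically closed, of any characteristic. Let $k\geq1$, $d\ge0$, and let $L$ be a finite subscheme of a line in $\PP^2_K$ with $\deg L\le d+1$. A general union $Z$ of $k^2$ fat points of almost equal multiplicities satisfies
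\[
h^0(\cI_{Z\cup L}(d))=\max\left(0,\ \binom{d+2}{2}-\deg Z-\deg L\right).
\]
In particular $H_Z(d)=\min\big(\binom{d+2}{2},\deg Z\big)$ for all $d$.
\end{thm}

\begin{defi}
The multiplicities $m_1,\dots,m_r$ tile the profile $(n_0,\dots,n_d)$ if there are weights and admissible speeds such that $\sum_is_{ij}=n_j$ for all $j$.
\end{defi}

We shall tile the profile of the plane one strip at a time. The first lemma assembles tilings which share a row.

\begin{lm}\label{glue}
If two families of multiplicities tile $(n_0,\dots,n_h)$ and $(n'_0,\dots,n'_{h'})$, then together they tile
$(n_0,\dots,n_{h-1},\,n_h+n'_0,\,n'_1,\dots,n'_{h'})$.
\end{lm}
\begin{proof}
Keep the weights and speeds of the first tiling. Put $\pi_{h+j}=\pi_h+\pi'_j-\pi'_0+Cj$, and subtract $C$ from the speeds of the second family. Each point orders the rows of its own tiling as before. For $C$ large, all other rows cost it more.
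\end{proof}

Taking the first family empty, we see that zeros may be added at the left of a tiled profile.

\begin{lm}\label{strip}
Let $n\ge0$ and $k\ge2$. Consider $2k-1$ multiplicities, of which $b$ equal $n+1$ and the others equal $n$. Consider a profile with $n+2$ rows
\[
(e,\ d,\ d-1,\ \dots,\ d-n+1,\ e'),\qquad 0\le e\le d+1,\quad 0\le e'\le d-n,
\]
whose sum is the total degree of these fat points. If $e+e'\ge b$, the multiplicities tile the profile.
\end{lm}
\begin{proof}
Call the points of multiplicity $n+1$ \emph{long}, and the rows $1,\dots,n$ \emph{middle} rows. We give the middle rows weight $0$, and the two end rows positive weights.

\emph{The available slices.} Let a point have multiplicity $n+\epsilon$, with $\epsilon\in\{0,1\}$. For any $\xi\in\{0,\dots,n\}$ there is a speed $v>0$ with $(n-\xi)v<\pi_0<(n-\xi+1)v$. It puts the rows in the order
\[
1,\ \dots,\ n-\xi,\ 0,\ n-\xi+1,\ \dots,\ n+1,
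\]
so it is admissible. We call such a point \emph{descending}. The symmetry $j\mapsto n+1-j$ gives \emph{ascending} points, of negative speed. The slices are as follows, where a bracket is $1$ if the inequality holds and $0$ otherwise.
\[
\begin{array}{l|c|c|c}
 &\text{row }0&\text{middle row }j&\text{row }n+1\\ \hline
\text{descending}&\xi+\epsilon&n+1-j+\epsilon-[j>n-\xi]&0\\
\text{ascending}&0&j+\epsilon-[j\le\xi]&\xi+\epsilon
\end{array}
\]
There is one more possibility. If $\pi_{n+1}<\pi_0$, a very small positive speed gives the order $1,\dots,n,n+1,0$. A long point then has the slices of a descending point with $\xi=0$, except that its slice $1$ lies in row $n+1$ instead of row $0$. We call it a \emph{reversed} descending point. Reversed ascending points are likewise available if $\pi_0<\pi_{n+1}$.

\emph{The end rows.} Put $c=k(n+1)+b-d-1$. The hypotheses on the sum and on $e,e'$ become
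\begin{equation}\label{ends}
\begin{gathered}
e+e'=cn+b,\\
e\le kn+k+b-c,\qquad e'\le(k-1)n+k-1+b-c.
\end{gathered}
\end{equation}
We claim that there are integers $u,u'\ge0$ with $u+u'=b$ such that
\[
X=e-u\in[0,kn],\qquad Y=e'-u'\in[0,(k-1)n].
\]
As $b\le e+e'$, it suffices to show that $e-kn$, $e'-(k-1)n$ and their sum are at most $b$. For $e-kn$, use the equality in \eqref{ends} if $c\le k$, and the bound on $e$ if $c\ge k$. The same argument applies to $e'-(k-1)n$. Adding the two bounds gives
\[
c(n+2)\le(2k-1)(n+1)+b\le(2k-1)(n+2).
\]
So $c\le2k-1$, and the sum $(c-2k+1)n+b$ is at most $b$. This proves the claim.

Choose $u$ as close to $k$ as possible. We make $k$ points descending and $k-1$ ascending, in one of three ways.
\begin{itemize}
\item If $u\le k$ and $u'\le k-1$, we make $u$ long points descending and $u'$ ascending. None is reversed.
\item If $u>k$, then $u$ cannot be decreased, so $Y=0$ or $X=kn$. In the latter case \eqref{ends} gives $Y=(c-k)n$ and $c-k\le u'$. Thus $Y\le u'n$ in both cases. Take $\pi_0<\pi_{n+1}$. Among the long points, make $k$ descending, $u-k$ reversed ascending, and $u'$ ordinary ascending.
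\item If $u'>k-1$, then $u<k$ and $u$ cannot be increased, so $X=0$ or $Y=(k-1)n$. As before, \eqref{ends} gives $X\le un$. Take $\pi_{n+1}<\pi_0$. Among the long points, make $k-1$ ascending, $u'-k+1$ reversed descending, and $u$ ordinary descending.
\end{itemize}
In each case there are enough ordinary points to choose the parameters $\xi$ with sum $X$ on the descending points and sum $Y$ on the ascending points. We do so with at most one parameter outside $\{0,n\}$ in each of the two families. The end rows then receive $X+u=e$ and $Y+u'=e'$.

\emph{The middle rows.} Suppose $n\geq1$. Since $X+Y=cn$, either all the parameters lie in $\{0,n\}$, or the two exceptional ones are $\xi$ and $n-\xi$. In the latter case their brackets add up to $[j>n-\xi]+[j\le n-\xi]=1$. So the brackets in any middle row add up to $c$, and row $j$ receives
\[
k(n+1-j)+(k-1)j+b-c=d+1-j.\qedhere
\]
\end{proof}

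Put $q(x)=x(x+1)/2$. For $N\ge1$, let $d(N)$ be the largest integer $d$ with $q(d)\le N$, and put
\[
\Pi(N)=(N-q(d),\ d,\ d-1,\ \dots,\ 1),\qquad d=d(N).
\]
It remains to select the points which form a strip.

\begin{lm}\label{choice}
Consider $k^2\ge4$ fat points of almost equal multiplicities and total degree $N$. One can remove $2k-1$ of them, leaving total degree $N'$, so that the removed points satisfy the hypotheses of lemma \ref{strip} with
\[
d=d(N),\qquad n=d-d'-1,\qquad e=N-q(d),\qquad e'=q(d'+1)-N',
\]
where $d'=d(N')$.
\end{lm}
\begin{proof}
The upper and lower bounds on $e,e'$ and the condition on the sum are automatic. We must arrange that $n\geq0$, that the removed multiplicities lie in $\{n,n+1\}$, and that $e+e'\ge b$.

Let the multiplicities lie in $\{m,m+1\}$ with $m\ge1$, and put $l=k-1$. Suppose that $\beta$ removed points and $\beta'$ remaining points have multiplicity $m+1$. Then
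\[
N'=l^2q(m)+\beta'(m+1),\qquad N-N'=(2l+1)q(m)+\beta(m+1).
\]
Define positive reals by $q(\delta)=N$ and $q(\delta')=N'$, so that $d=\lfloor\delta\rfloor$ and $d'=\lfloor\delta'\rfloor$. Evaluating $q$ at the stated bounds gives $lm\le\delta'\le l(m+2)-1$ and
\begin{equation}\label{delta}
\begin{aligned}
\delta'-l(m+1)&\ \text{ has the sign of }\ \beta'-l(l+1)/2,\\
\delta'-l(m+1)+1&\ \text{ has the sign of }\ \beta'-l(l-1)/2.
\end{aligned}
\end{equation}
Expanding $q$ also gives
\begin{align}
q(\delta)-q(\delta'+m)&=m\,\big(l(m+1)-\delta'\big)&&\text{if }\beta=0,\label{a}\\
q(\delta)-q(\delta'+m+1)&=(m+1)(lm+\beta-1-\delta'),\label{b}\\
q(\delta)-q(\delta'+m+2)&=(m+2)\big(l(m+1)-1-\delta'\big)&&\text{if }\beta=2l+1.\label{c}
\end{align}
The possible values of $\beta$ form an interval. Raising $\beta$ by one lowers $N'$ by $m+1$. Since always $d'\ge m$, this raises $h=d-d'$ by $0$ or $1$. Hence one of the following three cases occurs.

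\emph{Case 1: $h\le m$ for every $\beta$.} Take the largest $\beta$. As $\delta<\delta'+m+1$, \eqref{b} gives $\beta<\delta'+1-lm\le2l$. Maximality then forces $\beta'=0$. By \eqref{delta}, $\delta'\le l(m+1)-1$, so $\beta<l$. Thus fewer than $l$ points in all have multiplicity $m+1$, and we may choose instead $\beta=0$ and $\beta'<l$. Now \eqref{delta} gives $\delta'\le l(m+1)$, and \eqref{a} gives $h=m$. So $n=m-1$ and $b=2k-1$. Moreover $d=d'+m\le km+k-1$, so the integer $c$ in \eqref{ends} is nonnegative, and $e+e'\ge b$.

\emph{Case 2: $h\ge m+2$ for every $\beta$.} Take the smallest $\beta$. As $\delta>\delta'+m+1$, \eqref{b} gives $\beta>\delta'+1-lm>0$. Minimality forces $\beta'=l^2$. By \eqref{delta}, $\delta'\ge l(m+1)$, so $\beta>l+1$. Thus fewer than $l$ points in all have multiplicity $m$, and we may choose instead $\beta=2l+1$ and $\beta'>l^2-l$. Now \eqref{delta} gives $\delta'\ge l(m+1)-1$, and \eqref{c} gives $h=m+2$. So $n=m+1$ and $b=0$.

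\emph{Case 3: $h=m+1$ for some $\beta$.} Take the largest such $\beta$. Then $n=m$ and $b=\beta$. Suppose that $e+e'<\beta$. Then $c<0$, which means that $d'\ge l(m+1)+\beta$. It follows that $\beta'>0$ and $\beta<l$, so $\beta$ can be raised. By our choice this lowers $d'$, and therefore $N'-q(d')\le m$. But then $e'\ge d'+1-m>\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We show by induction on $k$ that the multiplicities tile $\Pi(N)$, where $N=\deg Z$. For one point of multiplicity $m$ the profile is $(0,m,\dots,1)$. It is tiled by taking $v=1$, $\pi_0$ large, and the other weights zero.

For $k\ge2$, remove $2k-1$ points as in lemma \ref{choice}. They tile a strip by lemma \ref{strip}, and the other $(k-1)^2$ points tile $\Pi(N')$. The last entry of the strip and the first entry of $\Pi(N')$ add up to $d(N')+1$. So lemma \ref{glue} gives a tiling of $\Pi(N)$.

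Choose affine coordinates in which $L$ lies in the affine line $y=0$. Then $H^0(\cI_L(d))$ is a graded system of profile $(d+1-\deg L,d,\dots,1)$. Add zeros at the left of this profile or of $\Pi(N)$ until they have the same length. For the system, this amounts to multiplication by a power of $y$, which does not affect the conditions at general points. One of the two profiles is now termwise at most the other. By corollary \ref{rank}, $Z$ imposes $\min(N,h^0(\cI_L(d)))$ conditions.
\end{proof}

The quasi-regular collision of \cite{E2} can now be recovered in every characteristic.

\begin{coro}
Let $Z$ be as in theorem \ref{main}, and write $\deg Z=q(d)+e$ with $0\le e\le d$. Then $Z$ specializes to the monomial scheme whose algebra has as a basis the monomials of degree less than $d$ and the $x^{d-j}y^j$ with $j<e$.
\end{coro}
\begin{proof}
These monomials span $H^0(\cI_L(d))$ for a scheme $L$ of degree $d+1-e$ in the line at infinity. By theorem \ref{main} they form a basis of $K[x,y]/I_Z$. They are also the first $\deg Z$ monomials in the graded lexicographic order with $x<y$. So they are the standard monomials of $I_Z$, and the degeneration to the initial ideal is the required specialization.
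\end{proof}

\section{Thirteen fat points}

\begin{thm}\label{thirteen}
Let $K$ have any characteristic, and let $Z$ be a general union of thirteen fat points of almost equal multiplicities. Put $\chi=\binom{d+2}{2}-\deg Z$. Then $h^0(\cI_Z(d))=\max(0,\chi)$, except possibly when $3\mid d$ and $\chi\le0$, in which case $h^0(\cI_Z(d))\le1$.

If the multiplicities are equal, $Z$ imposes independent conditions in every degree with $\chi\ge0$.
\end{thm}

We repeatedly replace a space of functions on a surface by a limit of the same dimension. General points of the limit surface lift to sections of the family, so the number of conditions imposed by general fat points can only drop in the limit. That number is unchanged by birational changes of coordinates, by multiplication by a nonzero function, and by extension of the field. We say that one space \emph{degenerates} to another if it leads to it by such operations.

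The first degeneration is to the lattice triangle found by OpenAI \cite{O}, in the form given by Tevelev \cite{T}. We derive it from a semistable model, an approach due to Bruce \cite{B}. The compressions which follow are also used in \cite{I}. Our point is that, for one irrational slope, the lattice points can be counted exactly. Put
\[
w=\frac{9+3\sqrt{13}}2,\quad s=w+1,\qquad\text{so that}\qquad \frac1{w-9}-\frac1w=1,\quad \frac{(1+s)^2}{s}=13.
\]

\begin{lm}\label{triangle}
The forms of degree $d$ degenerate to the span of the monomials $x^cy^j$ with
\begin{equation}\label{tri}
j\ge0,\qquad (w-9)(d/3-j)<c<w(d/3-j),
\end{equation}
together with $y^{d/3}$ if $3\mid d$.
\end{lm}
\begin{proof}
For a smooth cubic $C$, deformation to the normal cone takes the forms of degree $d$ to $\bigoplus_jH^0(C,\cO(d-3j))\,y^j$. We use the cubic
\[
X_1(X_0X_2-X_1^2)=t^aX_0^3+t^bX_2^3
\]
over $K((t))$. The positive integers $a,b$ are chosen so that $\sigma=a/(a+b)$ is very close to the irrational number $(w-9)/3$. The special fibre consists of the conic $(1:x:x^2)$ and the line $X_1=0$, which meet transversally at $x=0$ and $x=\infty$. The total space has completed local equations $uv=t^a$ and $uv=t^b$ there. In particular the generic fibre is smooth.

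Let $f$ be a nonzero section of $\cO(\alpha)$, where $1\le\alpha\le d$. Scale it to have order $0$ along the conic, and let $-\gamma$ be its order along the line. At the first node write $f=\sum_{i\in\mathbb Z}c_i(t)u^i$, where $u$ is the parameter on the conic. Then
\[
\min_i\operatorname{ord}c_i=0,\qquad \min_i(\operatorname{ord}c_i+ai)=-\gamma.
\]
So the restriction of $f$ to the conic has order at least $-\gamma/a$ at this node, and the restriction of $t^\gamma f$ to the line has order at least $\gamma/a$. The same holds with $b$ at the other node. Neither restriction has other poles.

Counting degrees on the line gives $\gamma/a+\gamma/b\le\alpha$. Hence the restriction of $f/X_0^\alpha$ to the conic involves only the $x^c$ with $(\sigma-1)\alpha\le c\le(\sigma+2)\alpha$. Since $\sigma\alpha\notin\mathbb Z$, there are exactly $3\alpha=h^0(C,\cO(\alpha))$ such monomials, and they span the limit. For $\alpha=0$ the limit consists of the constants. Finally, multiply by $x^d$ and replace $y$ by $x^{-3}y$.
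\end{proof}

\begin{proof}[Proof of theorem \ref{thirteen}]
Under $y=1+t\eta$, the span of $n$ consecutive powers of $y$ tends to $\langle1,\eta,\dots,\eta^{n-1}\rangle$, in any characteristic. We call this limit compression, and apply it twice to the span $V$ of the monomials \eqref{tri}.

For fixed $c\ge1$, the inequalities \eqref{tri} say that $j\ge0$ and $c/w<d/3-j<c/w+c$. This interval has length $c$ and irrational ends. So there are more than $l$ values of $j$ exactly when $l<c<w(d/3-l)$. Compression gives the monomials $x^c\eta^l$, $l\geq0$, satisfying these inequalities. Putting $z=x\eta$ and dividing by $x$, we get the monomials
\[
x^az^l,\qquad a,l\ge0,\quad a+sl<T:=wd/3-1.
\]

Write them as $x^i(xz)^l$, and compress in the variable $xz$. Put $T_j=T-(1+s)j$. There are more than $j$ monomials with a given $i$ exactly when $-T_j/s<i<T_j$. Up to a power of $x$, the limit is thus a graded system of profile
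\[
n_j=\lceil T_j\rceil+\lceil T_j/s\rceil-1\ \text{ if }T_j>0,\qquad n_j=0\ \text{ otherwise}.
\]
Now $T_j+T_j/s=T+T/s-13j$. With $A=\lceil T+T/s\rceil$, it follows that
\[
\max(0,A-1-13j)\le n_j\le\max(0,A-13j)\qquad\text{for all }j\geq 0.
\]

Place the thirteen points at distinct nonzero points of the $x$-axis, and put $\mu=\sum m_i$. The conditions then separate by rows. Row $j$ must be divisible by a polynomial of degree $\sum_i\max(0,m_i-j)=\max(0,\mu-13j)$. If $A\le\mu$, no row has a nonzero solution. If $A>\mu$, the conditions are independent in every row. Thus general fat points have maximal rank on $V$.

By lemma \ref{triangle}, $V$ is the whole limit if $3\nmid d$. If $3\mid d$ it has codimension one, and we get $h^0(\cI_Z(d))\le\max(1,\chi)$. This proves the first assertion.

For the second it remains to exclude $\chi=0$ with $3\mid d$. With equal multiplicities $m$, the equation $(d+1)(d+2)=13m(m+1)$ would give $(2m+1)^2\equiv3\pmod 9$, which is impossible.
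\end{proof}

\end{document}
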